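# A short proof of the Giga–Hsu–Maekawa Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Hsu and Maekawa proved that a bounded ancient Navier–Stokes flow in the half plane is zero if it has no-slip boundary values, the natural pressure, type I decay and nonnegative vorticity. We prove this in about a page by averaging the horizontal velocity over large half discs. The proof uses neither the vorticity equation nor any kernel estimate. It gives a sharp inequality, which shows that no rate of decay is needed and that the sign condition can be used one time at a time.

## 1. The theorem

Let $H=\{x\in\mathbb R^2: x_2>0\}$ and $D_R=\{x\in H:|x|<R\}$. On a time interval $I$ we consider

$$
\partial_tu+\operatorname{div}(u\otimes u)-\Delta u+\nabla p=0,\quad \operatorname{div}u=0\quad\text{in }I\times H,\qquad u=0\quad\text{on }I\times\partial H. \tag{NS}
$$

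The vorticity is $\omega=\partial_1u_2-\partial_2u_1$, and $\|\cdot\|_\infty$ is the supremum norm over $H$.

As in [GHM], $BMO(H)$ consists of the restrictions to $H$ of functions in $BMO(\mathbb R^2)$. We use only the following immediate consequence of the definition. If $q\in BMO(H)$, then there are constants $c_R$ such that

$$
\sup_{R>0}\int_{D_1}|q(Ry)-c_R|\,dy<\infty. \tag{1}
$$

Indeed, take $c_R$ to be the mean of an extension of $q$ over the disc $\{|x|<R\}$.

**Theorem 1** (Giga–Hsu–Maekawa [GHM, Theorem 1.1]). *Let $(u,p)$ solve* (NS) *on $I=(-\infty,0)$, and assume the following.*

* **(C1)** *$\sup_{t<0}\big(\|u(t)\|_{C^{2+\mu}(\overline H)}+\|\partial_tu(t)\|_{C^\mu(\overline H)}\big)<\infty$ for some $\mu\in(0,1)$.*
* **(C2)** *At each time $p=p_F+p_H$, where*
$$
\begin{aligned}
&\Delta p_F=-\operatorname{div}\operatorname{div}(u\otimes u), &&\partial_2p_F|_{\partial H}=0, && p_F\in BMO(H),\\
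&\Delta p_H=0, &&\partial_2p_H|_{\partial H}=\partial_1\omega|_{\partial H}, && x_2\nabla p_H\in L^\infty(H).
\end{aligned}
$$
* **(C3)** *$\sup_{t<0}(-t)^{1/2}\|u(t)\|_\infty<\infty$.*
* **(C4)** *$\omega\ge0$ in $(-\infty,0)\times H$.*

*Then $u\equiv0$.*

In [GHM], (C2) is phrased by referring to Propositions 2.1 and 2.2 there, which specify $p_F$ and $p_H$ as the solutions of these Neumann problems in these growth classes. We have written the condition out. The growth conditions are part of the hypothesis, and the theorem is false without them (Section 4). We do not use the existence, uniqueness or norm estimates proved in those propositions.

## 2. Previous work and what is new

**The known proof.** The only proof of Theorem 1 that I know of is the original one, which fills Sections 2 and 3 of [GHM]. It has four stages.

1. A nonlocal boundary condition and an integral equation are derived for $\omega$.
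2. Pointwise kernel estimates give decay in time of $\omega$ and $(-\partial_1^2)^{1/2}\omega$.
3. The Gaussian bounds of Carlen and Loss [CL] for $\partial_t-\Delta+u\cdot\nabla$, together with the type I rate, give $|\omega|\le Cx_2^{-1-\theta}$ for $0<\theta<1$.
4. This decay is used to justify the Biot–Savart law.

The boundary trace of the Biot–Savart law then gives $\int_H x_2|x|^{-2}\omega\,dx=0$, and (C4) finishes the proof.

**Related results.** Giga [G] had earlier treated nonnegative vorticity under the extra assumption that $u_1\to0$ uniformly as $x_2\to\infty$. Seregin [S] needs no sign condition but assumes bounded kinetic energy. Both results assume spatial decay, which Theorem 1 does not. Barker and Prange [BP] reproved and localized the three-dimensional regularity criterion that is deduced from Theorem 1 in [GHM]. Their method uses scale-invariant energy and fractional pressure estimates, and it bypasses the Liouville theorem. The recent paper [SZ] quotes Theorem 1 in its original form.

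**What is new.** We keep the final integral of [GHM] and bound it directly, which removes all four stages above.

**Theorem 2.** *Let $(u,p)$ solve* (NS) *on any interval $I$, and assume the following.*

* **(A)** *$u$ and $\partial_tu$ are bounded on $I\times H$, and $u(t)\in C^1(\overline H)$ for each $t$.*
* **(B)** *At each time $p=p_F+p_H$ with $p_F\in BMO(H)$ and $x_2\nabla p_H\in L^\infty(H)$. No uniformity in time is required.*

*If $\omega(t,\cdot)$ does not change sign at some time $t\in I$, then*

$$
\frac1\pi\int_H\frac{x_2}{|x|^2}\,|\omega(t,x)|\,dx\ \le\ \|u_1(s)\|_\infty\qquad\text{for every }s\in I. \tag{2}
$$

The reason is that the left side of (2) is, up to sign, the mean of $u_1(t)$ at spatial infinity, and this mean is conserved.

Both ingredients have precedents. Differentiating circular means of the velocity to produce the vorticity is a device from the theory of steady exterior flows, as in Gilbarg and Weinberger [GW]. On a half disc it is a relative of Carleman's formula. In the whole space, it is known that a $BMO$ pressure rules out acceleration of the fluid at infinity; see J. Kato [K] and Cobb [C]. The new observation is that these two ideas suffice for Theorem 1. No result from any of the cited papers is used below.

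## 3. Proofs

### Proof of Theorem 2

For $\tau\in I$, let

$$
M_R(\tau)=\frac2\pi\int_{D_1}u_1(\tau,Ry)\,dy
$$

be the mean of $u_1(\tau)$ over the half disc $D_R$.

**Step 1. At the time $t$,**

$$
\lim_{R\to\infty}M_R(t)=-\frac1\pi\int_H\frac{x_2}{|x|^2}\,\omega(t,x)\,dx. \tag{3}
$$

Use polar coordinates $x=(r\cos\theta,r\sin\theta)$, keeping $u_1,u_2$ as the Cartesian components of $u(t)$. By the chain rule and $\operatorname{div}u=0$,

$$
\partial_ru_1+\frac1r\,\partial_\theta u_2
=(\partial_1u_1+\partial_2u_2)\cos\theta-(\partial_1u_2-\partial_2u_1)\sin\theta
=-\omega\sin\theta .
$$

Integrate over $0<\theta<\pi$. The term $\partial_\theta u_2$ drops out because $u_2=0$ on $\partial H$. So the semicircular mean $m(r)=\frac1\pi\int_0^\pi u_1\,d\theta$ satisfies

$$
m'(r)=-\frac1\pi\int_0^\pi\omega\sin\theta\,d\theta .
$$

Also $m(0)=0$, because $u_1$ vanishes at the origin. Since $\sin\theta\,dr\,d\theta=x_2|x|^{-2}\,dx$, we get

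$$
m(r)=-\frac1\pi\int_{D_r}\frac{x_2}{|x|^2}\,\omega(t,x)\,dx .
$$

As $\omega(t)$ has one sign, monotone convergence shows that $m(r)$ tends to the right side of (3) as $r\to\infty$. This limit is finite because $m$ is bounded. By bounded convergence, $M_R(t)=\int_0^1m(R\rho)\,2\rho\,d\rho$ has the same limit. This proves (3).

**Step 2. For every $s\in I$,**

$$
\lim_{R\to\infty}\big(M_R(t)-M_R(s)\big)=0. \tag{4}
$$

Let $K=\sup_{I\times H}|\partial_tu|$. Fix a time and omit it from the notation. For $\varphi\in C_c^\infty(D_1)$, test the first component of the momentum equation against $R^{-2}\varphi(x/R)$ and substitute $x=Ry$:

$$
\begin{aligned}
\int(\partial_tu_1)(Ry)\,\varphi\,dy
={}&\frac1{R^2}\int u_1(Ry)\,\Delta\varphi\,dy+\frac1R\int(u_1u)(Ry)\cdot\nabla\varphi\,dy\\
&+\frac1R\int\big(p_F(Ry)-c_R\big)\,\partial_1\varphi\,dy-\int(\partial_1p_H)(Ry)\,\varphi\,dy .
\end{aligned}
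$$

There are no boundary terms, since $\varphi$ has compact support in the open half disc. The constants $c_R$ are those of (1) for $q=p_F$. They may be inserted because $\int\partial_1\varphi\,dy=0$.

Each term on the right is $O(1/R)$ as $R\to\infty$. For the first two this holds because $u$ is bounded, and for the third it follows from (1). For the fourth, $|(\partial_1p_H)(Ry)|\le C/(Ry_2)$ by (B), and $y_2$ has a positive lower bound on the support of $\varphi$. Writing $1=\varphi+(1-\varphi)$, we obtain

$$
\limsup_{R\to\infty}\Big|\int_{D_1}(\partial_tu_1)(Ry)\,dy\Big|\le K\,\|1-\varphi\|_{L^1(D_1)} .
$$

The right side can be made arbitrarily small by the choice of $\varphi$. Hence the inner integral in

$$
M_R(t)-M_R(s)=\frac2\pi\int_s^t\Big(\int_{D_1}(\partial_tu_1)(\tau,Ry)\,dy\Big)\,d\tau
$$

tends to zero for each $\tau$. Its absolute value is at most $\pi K/2$, so bounded convergence gives (4).

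**Conclusion.** By (3) and (4), the left side of (2) equals $\lim_{R\to\infty}|M_R(s)|$. This is at most $\|u_1(s)\|_\infty$, since $M_R(s)$ is a mean of $u_1(s)$. ∎

### Proof of Theorem 1

Conditions (C1) and (C2) contain (A) and (B). Fix $t<0$. By (C4), inequality (2) holds for all $s<0$. By (C3), its right side tends to zero as $s\to-\infty$. Therefore $\omega(t)\equiv0$.

The equations $\operatorname{div}u(t)=0$ and $\omega(t)=0$ are the Cauchy–Riemann equations for $u_1-iu_2$ as a function of $x_1+ix_2$. This function is thus holomorphic in $H$, continuous on $\overline H$, and zero on the real axis. By Schwarz reflection and the identity theorem, it vanishes identically. So $u(t)\equiv0$ for every $t<0$. ∎

## 4. Complements

**Weaker hypotheses.** The last proof used (C3) only to make the right side of (2) arbitrarily small, and it used (C4) only at the time $t$. It therefore proves the following.

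**Corollary 3.** *Let $(u,p)$ solve* (NS) *on $I$ and satisfy* (A), (B) *and $\inf_{s\in I}\|u_1(s)\|_\infty=0$. Then at each time $t\in I$, either $u(t)\equiv0$ or $\omega(t)$ takes both signs.*

In particular, Theorem 1 remains true if (C3) is replaced by $\liminf_{s\to-\infty}\|u_1(s)\|_\infty=0$. This asks for decay of one component, along one sequence of times, at no prescribed rate.

**Inequality (2) is sharp.** On $I=(1,\infty)$, consider the classical Rayleigh flow

$$
u=\Big(-\operatorname{erf}\frac{x_2}{2\sqrt t},\,0\Big),\qquad p=0 .
$$

It satisfies (NS), (A) and (B). Its vorticity $\omega=(\pi t)^{-1/2}e^{-x_2^2/(4t)}$ is positive. Since $\int_{\mathbb R}x_2|x|^{-2}\,dx_1=\pi$ and $\int_0^\infty\omega\,dx_2=1$, both sides of (2) equal $1$ for all $s,t\in I$.

**A growth condition on the pressure must be assumed.** This is shown by shear flows, as observed in [G] and [GHM]. An explicit example on $I=(-\infty,0)$ is

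$$
u=\big(e^t(e^{-x_2}-1),\,0\big),\qquad p=e^tx_1,\qquad \omega=e^{t-x_2}>0 .
$$

It solves (NS) and satisfies (C1), (C3) and (C4). With $p_F=0$ and $p_H=p$, it also satisfies every part of (C2) except the boundedness of $x_2\nabla p_H$. Its mean horizontal velocity at infinity is $-e^t$, so Step 2 is exactly what fails.
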